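# Length and Width of Standing Worms under Resonant Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on nematic electroconvection show that resonant modulation of the voltage sustains standing worms below onset and makes them longer but not wider. We prove these effects, and make them quantitative, for amplitude equations that couple two counterpropagating waves to an advected scalar mode. In an explicit regime of strong modulation, an open set of initial conditions in a periodic cell gives standing worms that are localized in both directions and persist for all time. This occurs where no extended wave can be sustained. The cross section of the worms is an explicit pulse that does not depend on the modulation amplitude. The fraction $\phi$ of the cell length that they occupy grows linearly with this amplitude, and in a long cell their mean length is proportional to $\phi^{1/3}(1-\phi)^{-2/3}$.

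---

A uniformly driven medium does not always respond with a uniform pattern. In many systems the pattern is confined to small patches, while the rest of the medium stays at rest [1]. Such localized states are usually explained by bistability between the rest state and an extended pattern. Rigorous results on their stability are scarce in two dimensions, especially when the dynamics has no free energy.

The worms of electroconvection in nematic liquid crystals [2] do not fit the usual explanation. They are packets of oblique waves with a small, sharply selected width and a variable length. They appear below the onset of extended waves [3], although that onset is supercritical. Kamaga and Dennin [4] studied standing worms, most of which appeared to consist of one pair of counterpropagating waves, and modulated the voltage at twice the wave frequency. The worms then survived below their unmodulated onset, and they grew in length with no visible change in width. These observations were qualitative, and there was no theory of standing worms to compare them with.

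The closest theories concern traveling states. Tu [5] found worms numerically in a Swift-Hohenberg model with a subcritical bifurcation. Riecke and Granzow [6] showed by simulation that an advected scalar mode produces traveling worms below a supercritical onset, without modulation. Crawford and Riecke [7] derived front equations in which modulation tunes the length of a traveling pulse. Their model is one dimensional and assumes a subcritical bifurcation, so the width does not enter. Localization by a large-scale mode is also known for steady patterns [8], vibrated granular layers [9] and Faraday waves [10].

In this paper, we treat modulated standing worms in two dimensions with purely damping cubic terms. We prove that they persist, and we determine their cross section and their length. The proof shows that a nonlocal energy confines the solutions for all time, although the equations are not of gradient type. The competition that sets the length is of the kind analyzed by Müller [11] and by Ren and Wei [12] for one-dimensional microstructures. The exponent $2/3$ goes back to that setting.

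We use the model of Ref. [6] for a counterpropagating pair with envelopes $A$ and $B$. We add the standard 2:1 forcing term [13] and let the scalar mode $C$ diffuse in both directions:

$$
\begin{aligned}
A_t&=-\mathbf u\cdot\nabla A+\Delta A+(\mu+C-c|A|^2-g|B|^2)A+\gamma\bar B,\\
B_t&=+\mathbf u\cdot\nabla B+\Delta B+(\mu+C-c|B|^2-g|A|^2)B+\gamma\bar A,\\
C_t&=\delta_xC_{xx}+\delta_yC_{yy}-\alpha C+\mathbf h\cdot\nabla(|A|^2-|B|^2).
\end{aligned}\tag{1}
$$

Here $\mu$ measures the distance from the unmodulated onset, and $\gamma\ge0$ is the modulation amplitude. All coefficients are real, and $c_\pm=c\pm g>0$. The cell is periodic, with length $X$ in $x$ and height $P$ in $y$. A state with $A=\bar B$ is a standing wave locked to the modulation.

Put $r=\mu+\gamma$ and $Z=C-\tfrac12c_+(|A|^2+|B|^2)$. Integration by parts gives

$$
\frac{d}{dt}\iint(|A|^2+|B|^2)\le2\iint(r+Z)(|A|^2+|B|^2).\tag{2}
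$$

Plane waves do not drive $C$, so they all decay when $r<0$. The conduction state is then linearly stable. All of our worms lie in this range.

The coefficients are chosen as follows. Fix $0<\sigma\le1/20$, $\kappa>0$ and a length $\ell\ge1$. For small $\varepsilon$ and $0<\tau\le\varepsilon^8$, let

$$
\begin{gathered}
\nu=\varepsilon^{7/4},\qquad \vartheta=\frac{\kappa}{\sigma+\kappa},\qquad P=\frac1{(\sigma+\kappa)\varepsilon},\qquad a^2=\frac{1-\varepsilon}{c_+\varepsilon},\qquad \Gamma=\frac{c_-a^2}{\varepsilon},\\
\mathbf u=(\nu,1),\qquad \mathbf h=\frac{c_-}{2\varepsilon^2\tau}(\vartheta\nu,1),\qquad (\delta_x,\delta_y,\alpha)=\frac1\tau\Big(\nu^2,1,\frac{\nu^2}{\ell^2}\Big),\qquad |\mu+\Gamma/2|\le1 .
\end{gathered}\tag{3}
$$

Thus $\Gamma\sim\varepsilon^{-2}$, and the system is far below the unmodulated onset. The modulation will satisfy $\gamma=\Gamma/2+O(1)$. The ratio $h_yu_y/(\delta_y\gamma)$ is then slightly larger than $c_+$, which means that the feedback through $C$ just overcomes the cubic damping. We write

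$$
A=a(s+w/\Gamma),\qquad \bar B=a(s-w/\Gamma),\qquad n=|s|^2,\qquad m(x)=\int n\,dy ,
$$

so that $s$ is the envelope of the standing wave. The $H^k$ norm is denoted by $\|\cdot\|_k$.

The cross section of the worms belongs to the family of cubic-quintic solitons

$$
p_z(y)^2=\frac{\tfrac34\tanh^2z}{1+\operatorname{sech}z\,\cosh\!\big(\tfrac{\sqrt3}{2}\,y\tanh z\big)},\qquad \int p_z^2\,dy=\sqrt3\,z .
$$

The member that is selected is determined by

$$
r_*=\min_{z>0}\Big[\frac{\sqrt3}{2}\sigma z-\frac3{16}\Big(1-\frac{\tanh z}{z}\Big)\Big].\tag{4}
$$

The trial value $z=2$ shows that $-3/16<r_*<0$. Lemma 1 shows that the minimizer $z_*$ is unique. Put $m_*=\sqrt3z_*$, and let $\mathcal P$ be the set of all $e^{i\theta}p_{z_*}(y-y_0)$. The full width of $p_{z_*}^2$ at half maximum is

$$
\frac4{\sqrt3}\coth z_*\;\operatorname{arcosh}(2+\cosh z_*),\tag{5}
$$

which depends on $\sigma$ alone. We assume $\kappa<|r_*|/m_*$ and define

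$$
\phi=\frac{\mu+\gamma-r_*}{\kappa m_*}.\tag{6}
$$

Then $0<\phi<1$ implies $r<0$.

To compare cross sections with $\mathcal P$, we cut the cell open. Among $\lfloor P/3\rfloor$ disjoint horizontal strips of height 3, one carries a fraction $O(1/P)$ of $\|s\|_k^2$. Multiply $s$ by a cutoff that vanishes on the middle third of this strip and equals one outside the strip. This changes $s$ by $O(P^{-1/2}\|s\|_k)$ in $H^k$, and the result can be regarded as a function on the cylinder $\mathbb T_X\times\mathbb R$. In the theorem we use any such cut with $k=3$.

Given a small tolerance $\eta$, call $x$ *empty* if $s(x,\cdot)$ is within $\eta$ of zero in $H^1(\mathbb R)$, and *full* if it is within $\eta$ of $\mathcal P$. A *worm* is a maximal interval of nonempty points that contains a full point. Finally, let

$$
L_0=\Big(\frac{24\,e_0\,\ell^2}{\kappa m_*^2}\Big)^{1/3},\qquad \lambda=\frac{L_0}{[\phi(1-\phi)]^{2/3}},
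$$

where $e_0>0$ is the energy of one end of a worm. It is defined in Eq. (9) and depends only on $\sigma$.

**Theorem.** *Fix a compact interval $\Phi\subset(0,1)$ and a sufficiently small $\eta>0$. Let $X$ and $\ell$ be sufficiently large, and then let $\varepsilon$ be sufficiently small. For all coefficients (3) and every $\gamma$ with $\phi\in\Phi$, there is a nonempty open set $\mathcal T$ of data $(A,B,C)$ in $H^3$ whose solutions exist and remain in $\mathcal T$ for all $t\ge0$. These solutions have the following properties.*

*(a) They are locked standing waves with a nearly steady envelope: $\|A-\bar B\|_2=O(\varepsilon^2a)$, and the long-time average of $\|s_t\|_0^2$ is $O(\varepsilon^{1/2})$.*

*(b) At every time, apart from a set of $x$ of measure at most $\eta X$, the points inside worms are full and the points outside worms are empty.*

*(c) At every time, the total length of the worms differs from $\phi X$ by at most $\eta X$. If $X\le\lambda$, there is exactly one worm. If $X\ge\lambda/\eta$, the mean length of the worms is*

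$$
\bar L=\big(1+O(\sqrt\eta)\big)\,L_0\,\frac{\phi^{1/3}}{(1-\phi)^{2/3}},\tag{7}
$$

*with an error constant that depends only on $\sigma$, $\kappa$ and $\Phi$.*

*(d) If $\gamma$ is lowered at any time so that $\mu+\gamma=-1/2$, then $A$ and $B$ decay exponentially in $L^2$.*

The proof uses the energy

$$
E(s)=\iint\Big(|\nabla s|^2-rn-\frac{n^2}2+\frac{n^3}3\Big)+\frac12\int m\,\Lambda m\,dx,\qquad \Lambda=\sigma+\kappa G,\qquad G=(1-\ell^2\partial_x^2)^{-1}.
$$

Its gradient is $\nabla E=-\Delta s-(r+n-n^2-\Lambda m)s$. The operator $G$ is positive and has a positive kernel. Since $n^3/3-n^2/2\ge-3n/16$, for $r<0$ we have

$$
E\ge\iint|\nabla s|^2+\int\Big(\frac\sigma2m^2-\frac3{16}m\Big)dx .\tag{8}
$$

A bound on $E$ therefore bounds $\|s\|_1$, uniformly in $P$. We first show that every state of low energy consists of worms (Lemmas 1 and 2). We then show that solutions of Eq. (1) cannot leave these states (Lemmas 3 and 4).

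For a cross section $p\in H^1(\mathbb R)$ with mass $m=\int|p|^2$, define

$$
V(p)=\int\Big(|p'|^2-\frac{|p|^4}2+\frac{|p|^6}3\Big)dy+\frac\sigma2m^2-r_*m .
$$

**Lemma 1.** *The minimizer $z_*$ is unique, $V\ge0$, and $V$ vanishes exactly on $\{0\}\cup\mathcal P$. For small $\eta$ there is a constant $K_\eta$ such that*

- *$1\le K_\eta V$ if $p$ is neither empty nor full;*
- *$m^2\le K_\eta V$ if $p$ is not full;*
- *$(m-m_*)^2\le K_\eta V$ if $p$ is not empty.*

*Proof.* Let $I(m)$ be the infimum of the integral in $V$ at mass $m>0$. A wide, flat trial function gives $I<0$, and stretching $y$ gives $I(\theta m)<\theta I(m)$ for $\theta>1$. By concentration-compactness [14], minimizing sequences are precompact in $H^1$ up to translation.

A minimizer solves $p''-\omega p+|p|^2p-|p|^4p=0$. Up to phase and translation, the nonzero $H^1$ solutions are the $p_z$, with $\omega=\frac3{16}\tanh^2z$ (see, e.g., Ref. [15]). The mass determines $z=m/\sqrt3$, and $I'=-\omega$ gives $I=-\frac3{16}(m-\sqrt3\tanh z)$. By Eq. (4),

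$$
V\ge v(m):=I(m)+\tfrac\sigma2m^2-r_*m\ge0,
$$

and $v$ has a positive zero.

We have $v(0)=0$, $v'(0)>0$ and $v''=\sigma-d\omega/dm$. The function $d\omega/dm\propto\tanh z\operatorname{sech}^2z$ has a single hump and vanishes at both ends. Since $v$ cannot be convex, $v''$ has two simple zeros and the sign pattern $+,-,+$. A positive zero of $v$ is a local minimum, so it must lie in the last interval, where $v''>0$. It is therefore unique and nondegenerate, and it equals $m_*$.

It follows that $v$ is bounded below by a multiple of $\min\{m^2,(m-m_*)^2\}$, and that $m^2$ is bounded by a multiple of $1+v$. If $V(p_j)\to0$, then along a subsequence the masses tend to $0$ or to $m_*$. In the first case $p_j\to0$ in $H^1$, by the Gagliardo-Nirenberg inequality. In the second case $p_j$ approaches $\mathcal P$, by compactness. This proves the first inequality. The other two follow from it and from the bounds on $v$. ∎

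The end energy is

$$
e_0=\inf\int_{-\infty}^{\infty}\Big(\int|s_x|^2dy+V(s(x,\cdot))\Big)dx,\tag{9}
$$

taken over all $s$ that vanish for large negative $x$ and equal a fixed element of $\mathcal P$ for large positive $x$. A linear ramp shows that $e_0$ is finite. Since $\int|s_x|^2dy\ge(\partial_x\sqrt m)^2$, we also have $e_0\ge\int_0^{m_*}\sqrt{v(m)/m}\,dm>0$.

On the cylinder, let $\mathcal F_0$ be the integral in Eq. (9) taken over $\mathbb T_X$. Completing the square with Eq. (6) gives

$$
\mathcal F:=E+\frac\kappa2\phi^2m_*^2X=\mathcal F_0+\frac\kappa2\big\langle m-\phi m_*,\,G(m-\phi m_*)\big\rangle .
$$

We compare $\mathcal F$ with

$$
W(N)=e_0\Big(2N+\frac{X^3}{\lambda^3N^2}\Big),\qquad W_0=\min_{N=1,2,\dots}W(N)\le e_0\Big(\frac{3X}\lambda+2\Big).
$$

Note that $e_0/\lambda^3=\kappa m_*^2\phi^2(1-\phi)^2/(24\ell^2)$.

**Lemma 2.** *For small $\eta$ and sufficiently large $X$ and $\ell$, the following holds for all $\phi\in\Phi$. There is a smooth $s$, compactly supported in $y$, with $\mathcal F<(1+\eta)W_0$. Every $s\in H^2$ with $\mathcal F\le(1+3\eta)W_0$ has properties (b) and (c).*

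*Proof.* In this proof, $K$ depends only on $\sigma$, $\kappa$ and $\Phi$, while $K_\eta$ may also depend on $\eta$.

For the first claim, let $N$ minimize $W$. Then $N\le\lceil X/\lambda\rceil$, so the period $X/N\ge\frac12\min(X,\lambda)$ is large. Choose an end with energy at most $(1+\eta/2)e_0$. In each period, join this end to its mirror image by a constant piece whose length makes the mean of $m$ equal to $\phi m_*$.

Up to an error $K_\eta$, the mean-free primitive of $m-\phi m_*$ is a triangular wave of total height $m_*\phi(1-\phi)X/N$. The mean square of such a wave is one twelfth of the squared height. On functions of mean zero, $G\le(-\ell^2\partial_x^2)^{-1}$. The nonlocal term is therefore at most $(1+K_\eta N/X)\,e_0X^3/(\lambda^3N^2)$. Smoothing and truncating in $y$ proves the first claim.

For the second claim, note that $\mathcal F/X\le K(\lambda^{-1}+X^{-1})$ can be made as small as we wish. By Lemma 1, the points that are neither empty nor full have measure at most $K_\eta\mathcal F$. This proves (b).

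Let $\chi$ be the indicator function of the worms, let $\phi'$ be its mean, and put $q=m-m_*\chi$. There is no empty point inside a worm and no full point outside the worms. Lemma 1 thus gives $\|q\|_0^2\le K_\eta\mathcal F_0$. Because $G1=1$, the nonlocal term controls the mean of $m-\phi m_*$, and so

$$
|\phi'-\phi|\le K_\eta(\mathcal F/X)^{1/2}\le\eta .
$$

In particular, there are $N\ge1$ worms, separated by $N$ gaps.

Each worm has empty endpoints and contains a full point. Split it at that point, and extend each half to $0$ and to $\mathcal P$ by linear interpolation over unit length. The extensions cost at most $K\eta$, so

$$
\mathcal F_0\ge2N(e_0-K\eta).
$$

For the nonlocal term, we use $\langle f,Gf\rangle\ge2\langle f,\psi\rangle-\|\psi\|_0^2-\ell^2\|\psi'\|_0^2$, which holds for every $\psi\in H^1(\mathbb T_X)$. Young's inequality absorbs the contribution of $q$ into $\eta\mathcal F_0$. Thus, for some $b=b(\eta)\ge1$,

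$$
\mathcal F\ge(1-\eta)\mathcal F_0+\frac\kappa2\Big[2m_*\langle\chi-\phi,\psi\rangle-b^2\|\psi\|_0^2-\ell^2\|\psi'\|_0^2\Big].
$$

We maximize over those $\psi$ that vanish at the ends of all worms. An interval of length $l$ contributes $m_*^2(\chi-\phi)^2T(l)$ to the bracket, where

$$
T(l)=\frac1{b^2}\Big(l-\frac{2\ell}b\tanh\frac{bl}{2\ell}\Big)=\frac{l^3}{12\ell^2}\Big(1+O\big(b^2l^2/\ell^2\big)\Big).
$$

The function $T$ is convex and $T(0)=0$. Jensen's inequality gives

$$
\mathcal F\ge(1-K\eta)\,2e_0N+\frac\kappa2m_*^2N\Big[(1-\phi)^2\,T\Big(\frac{\phi'X}N\Big)+\phi^2\,T\Big(\frac{(1-\phi')X}N\Big)\Big].\tag{10}
$$

Suppose that $X/N>5\lambda$. Since $T(l)/l$ increases and $b\lambda/\ell$ is small, the last term of Eq. (10) exceeds $\frac{25}2e_0X/\lambda$. This contradicts $\mathcal F\le2W_0\le10e_0X/\lambda$. Hence $X/N\le5\lambda$, and the cubic approximation to $T$ applies. Equation (10) now yields $W(N)\le(1+K\eta)W_0$.

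If $X\le\lambda$, then $W_0\le3e_0$, whereas $W(N)>4e_0$ for $N\ge2$. Therefore $N=1$. If $X\ge\lambda/\eta$, the ratio $\xi=N\lambda/X$ satisfies $2\xi+\xi^{-2}\le3+K\eta$, so $\xi=1+O(\sqrt\eta)$. The mean length is $\phi'X/N=\phi'\lambda/\xi$, which is Eq. (7). ∎

To confine the dynamics, we need an energy level on which the gradient stays away from zero as $P\to\infty$. The difficulty is that different worms can move far apart in $y$ at almost no cost.

**Lemma 3.** *Fix $X$, $\ell$ and $r_0<0$. For all but countably many $E_1$ there is $k_0>0$ such that $\|\nabla E(s)\|_0\ge k_0$ whenever $s\in H^2$, $E(s)=E_1$, $|r-r_0|\le k_0$ and $P\ge1/k_0$.*

*Proof.* If $E_1$ fails, there are $P_j\to\infty$, $r_j\to r_0$ and $s_j$ with $E(s_j)=E_1$ and $\nabla E(s_j)\to0$. By Eq. (8), the $s_j$ are bounded in $H^1$. Cutting the cells open gives a sequence on the cylinder with $E\to E_1$ and $\nabla E\to0$ in $H^{-1}$.

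The line masses $m_j$ are bounded in $H^1(\mathbb T_X)$. Along a subsequence, $\Lambda m_j$ converges uniformly to some $\Omega(x)\ge0$. The $s_j$ then form a bounded Palais-Smale sequence for

$$
\iint\Big(|\nabla s|^2+(\Omega-r_0)n-\frac{n^2}2+\frac{n^3}3\Big).
$$

This functional is invariant under translations in $y$, and its quadratic part is positive definite.

We apply the usual splitting argument [14,16], subtracting nonzero weak limits of translates one at a time. Each limit is a critical point and so has $H^1$ norm bounded below. The process therefore stops. The remainder tends to zero in $L^4\cap L^6$, and hence in $H^1$. Thus $s_j$ is, up to $o(1)$ in $H^1$, a sum of critical points $s^1,\dots,s^k$ $(k\ge0)$ whose separations in $y$ diverge. Moreover, $\Omega=\Lambda\sum_im^i$.

Consequently, $E_1$ is a critical value of the functional $E^{(k)}$ on $(H^1)^k$ obtained by adding the local terms of the $s^i$ and using $\sum_im^i$ in the nonlocal term. This functional is a continuous polynomial. Its Hessian at a critical point is $-\Delta+\Omega-r_0$ plus a compact operator from $H^1$ to $H^{-1}$, so it is Fredholm of index zero.

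Lyapunov-Schmidt reduction now leads to a real analytic function of finitely many variables. By the Łojasiewicz gradient inequality [17], such a function is constant on its critical set near any critical point. Since $(H^1)^k$ is separable, $E^{(k)}$ has countably many critical values. Taking the union over $k$ completes the proof. ∎

We now return to Eq. (1). Put

$$
\partial=\partial_y+\nu\partial_x,\qquad \tilde\partial=\partial_y+\vartheta\nu\partial_x,\qquad \mathcal L=-\partial_y^2+\nu^2(\ell^{-2}-\partial_x^2),\qquad J=\operatorname{Re}(\bar sw),
$$

and let $r'=\mu-\gamma+\Gamma$. For $-1\le r<0$ we have $|r'|\le3$. Without approximation, Eq. (1) becomes

$$
\begin{aligned}
s_t&=\Delta s+(r+Z)s-\Gamma^{-1}(\partial w+2\varepsilon Jw),\\
w_t&=\Delta w+(r'+Z)w-\Gamma(w+\partial s+2\varepsilon Js),\\
\tau C_t&=-\mathcal LC+2\varepsilon^{-1}\tilde\partial J,
\end{aligned}\tag{11}
$$

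with $Z=C-(\varepsilon^{-1}-1)(n+\Gamma^{-2}|w|^2)$.

The bracket multiplying $\Gamma$ vanishes at

$$
w_0=-\partial s+\varepsilon s\,\partial F,\qquad F=\frac{\ln(1+2\varepsilon n)}{2\varepsilon}=n-\varepsilon n^2+O(\varepsilon^2),
$$

where $J=-\frac12\partial F$. The saturation of $F$ is the source of the quintic term in $\nabla E$. We measure the deviations of $w$ and $C$ from their quasistatic values by $R$ and $U$:

$$
w=w_0+\nu R,\qquad C=2\varepsilon^{-1}\mathcal L^{-1}\tilde\partial J+U .
$$

Define the open set $\mathcal T$ by

$$
E(s)<E_1,\qquad \|s\|_3<K_1,\qquad \varepsilon\|w\|_3<K_2,\qquad \|R\|_2<\rho,\qquad \|U\|_3<\rho .\tag{12}
$$

**Lemma 4.** *Let $-1<r_0<0$, and let $E_1$ be a level allowed by Lemma 3. Choose, in this order, $K_1$ large, $K_2$ large, $\rho$ small and $\varepsilon$ small. Then $\mathcal T$ is forward invariant for all $r$ in a neighborhood of $r_0$ that does not depend on $\varepsilon$. Its solutions are global and satisfy (a).*

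*Proof.* We work on the closure of $\mathcal T$, where $\|w\|_2$ is bounded in terms of $K_1$. Constants implied by $\lesssim$ do not depend on $\varepsilon$, $\tau$, $\rho$, $\mu$ or $\gamma$. The Sobolev and product inequalities that we use hold uniformly for $P\ge1$.

We first estimate $Z$, using the norm

$$
[f]=\sup_y\|f(\cdot,y)\|_{H^2_x}+\|f_y\|_2 .
$$

The product rule gives $\|fp\|_2\lesssim[f]\,\|p\|_2$ and $\|\partial_y(fp)\|_2\lesssim[f]\,\|p\|_3$. We also have $[f]\lesssim\|f\|_3$. If $f$ has zero mean in $y$, then $[f]\lesssim P^{1/2}\|f_y\|_2$. Finally, $[\int p\tilde p\,dy]\lesssim\|p\|_2\|\tilde p\|_2$.

The operator $-\mathcal L^{-1}\tilde\partial\partial$ has the symbol

$$
\frac{(k_y+\vartheta\nu k_x)(k_y+\nu k_x)}{k_y^2+\nu^2(k_x^2+\ell^{-2})}.
$$

On modes with $k_y=0$ it acts as $\vartheta(1-G)$. For $k_y\ne0$ its symbol differs from 1 by at most $3\nu(k_x^2+\ell^{-2})^{1/2}/|k_y|$. With the value of $P$ in Eq. (3), this means

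$$
-\mathcal L^{-1}\tilde\partial\partial F=F-\varepsilon\Lambda\!\int\! F\,dy+\mathcal MF,
$$

where $\mathcal MF$ has zero mean in $y$ and $\|\partial_y\mathcal MF\|_2\lesssim\nu\|F\|_3$.

Since $J=-\frac12\partial F+\nu\operatorname{Re}(\bar sR)$, we obtain $Z=n-n^2-\Lambda m+Z_1$, where

$$
\begin{aligned}
Z_1={}&U+\Big(\frac{F-n}\varepsilon+n^2\Big)-\Lambda\!\int\!(F-n)\,dy-\frac{1-\varepsilon}{\varepsilon\Gamma^2}|w|^2\\
&+\frac{\mathcal MF}\varepsilon+\frac{2\nu}\varepsilon\mathcal L^{-1}\tilde\partial\operatorname{Re}(\bar sR).
\end{aligned}
$$

In the norm $[\cdot]$, the second, third and fourth terms are $O(\varepsilon)$. The fifth is $O(\varepsilon^{-1}P^{1/2}\nu)=O(\varepsilon^{1/4})$. In the last term, the part with $k_y\ne0$ is $O(\varepsilon^{1/4}\|R\|_2)$, because $\partial_y\mathcal L^{-1}\tilde\partial$ has a bounded symbol. The part with $k_y=0$ equals

$$
2\kappa(\ell^{-2}-\partial_x^2)^{-1}\partial_x\int\operatorname{Re}(\bar sR)\,dy,
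$$

which is $O(\|R\|_2)$. The first line of Eq. (11) can therefore be written as

$$
s_t=-\nabla E(s)+f,\qquad [Z_1]+\|f\|_2\lesssim\varepsilon^{1/4}+\|R\|_2+\|U\|_3 .\tag{13}
$$

We take $\rho$ and $\varepsilon$ so small that $[Z_1]\le1$, $\sup|Z_1|\le1/8$ and $\|f\|_2\le\min(1,k_0/2)$. Then $[Z]$ is bounded in terms of $K_1$ alone.

Equation (1) is a semilinear parabolic system. It is locally well posed in $H^3$, its solutions are smooth for $t>0$, and they continue as long as their $H^3$ norm is bounded [18]. It thus suffices to show that each quantity in Eq. (12) strictly decreases when it reaches its bound.

*The energy.* When $E=E_1$, Lemma 3 gives

$$
\dot E\le-2\|\nabla E\|_0\big(\|\nabla E\|_0-\|f\|_0\big)<0 .
$$

*The envelope.* By Eq. (8), $\|s\|_1$ is bounded in terms of $E_1$. The constants in this step depend on that bound, but not on $K_1$ or $K_2$. The product rule gives $\|(\Lambda m)s\|_2\lesssim\|s\|_1^2\|s\|_2$ and $\|(r+n-n^2)s\|_2\lesssim(1+\sup|s|^4)\|s\|_2$. Interpolation gives

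$$
\sup|s|\lesssim\|s\|_{9/8}\lesssim\|s\|_4^{1/24},\qquad \|s\|_2\lesssim\|s\|_4^{1/3},\qquad \|s\|_3\lesssim\|s\|_4^{2/3}.
$$

Hence $\|s_t-\Delta s\|_2\lesssim1+\|s\|_4^{1/2}$, and

$$
\frac d{dt}\|s\|_3^2\le-\|s\|_4^2+K_0
$$

with $K_0$ independent of $K_1$ and $K_2$. Any $K_1>\sqrt{K_0}$ will do.

*The difference field.* The second line of Eq. (11) reads $w_t=\Delta w-\Gamma w+f_1$. Here $\|f_1\|_2\le K'\Gamma$, with $K'$ depending on $K_1$ but not on $K_2$. Therefore

$$
\frac d{dt}\|w\|_3^2\le-\Gamma\|w\|_3^2+K'^2\Gamma^2 .
$$

Since $\varepsilon^2\Gamma$ is bounded, a large $K_2$ will do.

*The remainder $R$.* Let $Q=s_t-\Delta s$, so that $\|Q\|_2\lesssim1$. Subtracting the equation for $w_0$ from that for $w$ gives

$$
\nu R_t=\nu\Delta R-\nu\Gamma\big(R+2\varepsilon\operatorname{Re}(\bar sR)s\big)+g_0+g_1,
$$

with

$$
\begin{aligned}
g_0&=(r'+Z)w+\partial_y\big((r+Z)s\big),\\
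g_1&=\nu\partial_x\big((r+Z)s\big)-\Gamma^{-1}\partial(\partial w+2\varepsilon Jw)-\varepsilon(\partial_t-\Delta)(s\,\partial F).
\end{aligned}
$$

By the chain rule, $(\partial_t-\Delta)(s\,\partial F)$ is a sum of terms $\partial Q$, $Q\,\partial s$, $\nabla s\,\nabla\partial s$ and $\nabla s\,\nabla s\,\partial s$, with coefficients that are uniformly smooth functions of $s$. Each of these terms is bounded in $H^1$. Thus $\|g_0\|_2\lesssim1$ and $\|g_1\|_1\lesssim\varepsilon$. The $H^2$ energy estimate gives

$$
\frac d{dt}\|R\|_2^2+\Gamma\|R\|_2^2\lesssim\nu^{-2}(\Gamma^{-1}+\varepsilon^2)\lesssim\Gamma\varepsilon^{1/2}.
$$

So $\|R\|_2$ decreases whenever it exceeds a fixed multiple of $\varepsilon^{1/4}$.

*The remainder $U$.* We have $U_t=-\tau^{-1}\mathcal LU-2\varepsilon^{-1}\mathcal L^{-1}\tilde\partial J_t$. Equation (11) gives $\|s_t\|_1\lesssim1$ and $\|w_t\|_1\lesssim\varepsilon^{-1}$, so $\|J_t\|_1\lesssim\varepsilon^{-1}$. Moreover, $\mathcal L\ge\nu^2\ell^{-2}(1-\Delta)$, and $\mathcal L^{-1}\tilde\partial$ maps $H^1$ to $H^2$ with norm $O(\nu^{-1})$. Hence

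$$
\frac12\frac d{dt}\|U\|_3^2+\frac{\nu^2}{\tau\ell^2}\|U\|_4^2\lesssim\frac{\|U\|_4}{\varepsilon^2\nu}.
$$

So $\|U\|_3$ decreases whenever it exceeds a fixed multiple of $\tau\varepsilon^{-2}\nu^{-3}\le\varepsilon^{3/4}$.

This proves invariance and global existence. The first part of (a) follows from $A-\bar B=2aw/\Gamma$. For the second part, the last two inequalities and Eq. (13) give $\|f\|_2\lesssim\varepsilon^{1/4}$ after a transient. Since $\dot E\le\|f\|_0^2-\|s_t\|_0^2$ and $E$ is bounded, the long-time average of $\|s_t\|_0^2$ is $O(\varepsilon^{1/2})$. ∎

*Proof of the Theorem.* Fix $X$ and $\ell$ as in Lemma 2, and take $\phi_0\in\Phi$. By Lemma 3, there is an allowed level $E_1$ for which the corresponding value of $\mathcal F$ lies strictly between $(1+\eta)W_0$ and $(1+2\eta)W_0$.

Take $K_1$ larger than the $H^3$ norm of the trial function of Lemma 2. For small $\varepsilon$, this function together with $R=U=0$ lies in $\mathcal T$, so $\mathcal T$ is nonempty. By Lemma 4, $\mathcal T$ is invariant and (a) holds. Cutting the cell open changes $E$ by $o(1)$ as $\varepsilon\to0$. Every state in $\mathcal T$ therefore satisfies the hypothesis of Lemma 2, which gives (b) and (c).

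All of these statements hold for $\phi$ in a neighborhood of $\phi_0$. Finitely many such neighborhoods cover $\Phi$, so one bound on $\varepsilon$ serves for the whole interval.

For (d), apply Lemma 4 with $r_0=-1/2$. Choose its level and constants so large that its invariant set contains the finitely many sets just constructed, reducing their $\rho$ if necessary. In that set, $Z\le n-n^2+1/8\le3/8$. Equation (2) then gives exponential decay. ∎

We have shown that Eq. (1) accounts for the effects reported in Ref. [4] and turns them into quantitative laws. The modulation sustains worms far below the unmodulated onset, and a relative decrease of $\gamma$ of order $\varepsilon^2$ extinguishes them. As $\gamma$ increases, the width stays at the value (5), up to the chosen tolerance. The mean length (7) increases, and it becomes arbitrarily large as $\phi$ approaches 1.

The two lengths are set by different terms of the energy. The term $\sigma m^2$ acts on each cross section separately and fixes the width. The term containing $G$ acts over the long distance $\ell$, and its competition with the energy of the ends fixes the length. Two consequences could be tested without knowing the coefficients. First, the occupied fraction $\phi$ is linear in the modulation amplitude. Second, $\bar L^3(1-\phi)^2/\phi$ is constant as that amplitude is varied.

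The result is limited to the regime (3), without dispersion or detuning, and we do not claim that the samples of Ref. [4] lie in this regime. In particular, the mode $C$ relaxes quickly here, and its range in $y$ exceeds the cell height. The cell height plays the role of the spacing between rows of worms and enters the width through $\sigma$. Stability is proved in the sense of an open invariant set, without convergence to a single steady state. Other invariant sets with different numbers of worms, and hence hysteresis, are not excluded. The crossover to the unmodulated standing worms at $\gamma=0$ remains open.

---

[1] J. J. Bramburger, D. J. Hill, and D. J. B. Lloyd, *Localized Patterns*, arXiv:2404.14987.

[2] M. Dennin, G. Ahlers, and D. S. Cannell, Phys. Rev. Lett. **77**, 2475 (1996).

[3] U. Bisang and G. Ahlers, Phys. Rev. Lett. **80**, 3061 (1998).

[4] C. Kamaga and M. Dennin, *Modulation of Localized States in Electroconvection*, arXiv:nlin/0201048.

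[5] Y. Tu, Phys. Rev. E **56**, R3765 (1997).

[6] H. Riecke and G. D. Granzow, Phys. Rev. Lett. **81**, 333 (1998).

[7] C. Crawford and H. Riecke, *Tunable front interaction and localization of periodically forced waves*, arXiv:nlin/0012041.

[8] P. C. Matthews and S. M. Cox, Nonlinearity **13**, 1293 (2000).

[9] L. S. Tsimring and I. S. Aranson, Phys. Rev. Lett. **79**, 213 (1997).

[10] B. Pradenas *et al.*, *Slanted snaking of localized Faraday waves*, arXiv:1609.00703.

[11] S. Müller, Calc. Var. Partial Differential Equations **1**, 169 (1993).

[12] X. Ren and J. Wei, Interfaces Free Bound. **5**, 193 (2003).

[13] H. Riecke, J. D. Crawford, and E. Knobloch, Phys. Rev. Lett. **61**, 1942 (1988); D. Walgraef, Europhys. Lett. **7**, 485 (1988).

[14] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984); T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

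[15] R. Carles and C. Sparber, *Orbital stability vs. scattering in the cubic-quintic Schrödinger equation*, arXiv:2002.05431.

[16] V. Benci and G. Cerami, Arch. Rational Mech. Anal. **99**, 283 (1987).

[17] S. Łojasiewicz, *Ensembles semi-analytiques* (IHES, Bures-sur-Yvette, 1965); L. Simon, Ann. of Math. **118**, 525 (1983).

[18] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981).
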